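# Gevrey vectors and microlocal subellipticity: the exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a second order operator with non-negative characteristic form and real drift. We prove that a microlocal subelliptic estimate with a gain of $2\varepsilon$ derivatives forces the $s$-Gevrey vectors of $P$ to be microlocally of Gevrey order $s/\varepsilon$. The coefficients need only be of order $s/\varepsilon$. When the drift is subunit we prove the converse, which determines the optimal Gevrey order for every such operator at every point. For a sum of squares the optimal order is $s$ times the microlocal Hörmander type. For arbitrary drift the converse holds with $s-\frac12$ in place of $s$, and this constant is best possible.

## 1. Introduction

### 1.1. Setting

On an open set $\Omega\subset\mathbb R^n$ consider
$$P=L+Y+a_0,\qquad L=-\sum_{j,l}\partial_j a_{jl}(x)\partial_l,\qquad Y=\sum_j b_j(x)\partial_j .$$
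The coefficients are smooth, $A=(a_{jl})$ is real, symmetric and non-negative, $b$ is real, and $a_0$ is complex. This is the class studied by Chinni and Derridj in [CD2], written in divergence form. Put $p(x,\xi)=\langle A(x)\xi,\xi\rangle$. The drift $Y$ is called *subunit* if $\langle b(x),\xi\rangle^2\le Cp(x,\xi)$, locally uniformly in $x$.

Fix an open set $U\Subset\Omega$ and a point $\rho=(x_0,\xi_0)$ with $x_0\in U$ and $|\xi_0|=1$. For $s\ge1$, the space $G^s(U;P)$ of Gevrey vectors consists of the $u$ such that, for every compact $K\subset U$,
$$\|P^ju\|_{L^2(K)}\le C_K^{j+1}(2j)!^s\qquad(j\ge0).$$
We write $WF_\sigma$ for the Gevrey wave front set and $\|\cdot\|$ for the $L^2$ norm. We compare two properties of $P$ at $\rho$.

* $(R_{s,\sigma})$: $\rho\notin WF_\sigma(u)$ for every $u\in G^s(U;P)$.
* $(S_\varepsilon)$: there are a neighbourhood $U'$ of $x_0$ and a pseudodifferential operator $B$ of order $0$, elliptic at $\rho$, such that
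$$\|Bv\|_{H^{2\varepsilon}}\le C(\|Pv\|+\|v\|),\qquad v\in C_0^\infty(U').$$

A special case is that of Hörmander operators
$$P=-\sum_{j=1}^mX_j^2+X_0+a_0,\tag{1.1}$$
where the $X_j$ are real vector fields. Here $Y=X_0+\sum(\operatorname{div}X_j)X_j$, so $Y$ is subunit exactly when $X_0$ is.

Let $\nu(\rho)$ be the least length of an iterated bracket $X_I$ of $X_1,\dots,X_m$ with $\langle X_I(x_0),\xi_0\rangle\neq0$. Let $r(\rho)\le\nu(\rho)$ be the least weight of such a bracket when $X_0$ is also allowed, with $X_0$ of weight 2 and the other fields of weight 1. Both numbers may be infinite.

### 1.2. Previous results

The elliptic case goes back to Kotake and Narasimhan [KN]. For analytic coefficients and $s>1$, Métivier [M] showed that all $s$-Gevrey vectors lie in $G^s$ only if $P$ is elliptic. In the degenerate case, the best results I know of are the following. They assume $G^s$ coefficients.

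* **Local results.** For (1.1), the estimate $\|v\|_{H^\varepsilon}^2\le C(|(Pv,v)|+\|v\|^2)$ implies $G^s(U;P)\subset G^{s/\varepsilon}(U)$ (Derridj [D1, D2], Tartakoff [T]). General non-negative forms are treated in [D4].
* **Operators with drift.** When $X_0$ is needed in the bracket condition, Derridj [D3] obtains the local order $2qs$ from Hörmander's estimate with Sobolev exponent $1/q$. The theorem of [H1] supplies that estimate for $q>\sup r$.
* **Microlocal results.** For analytic sums of squares, Chinni and Derridj [CD1] prove $(R_{1,\nu(\rho)})$, and remark that their method extends to integer $s$. The main theorem of [CD2] gives $(R_{s,s\tau(\rho)})$ for general $P$ at characteristic points. Here $\tau(\rho)$ is the least length of a Poisson bracket of the symbols $\partial_{\xi_j}p$, $|\xi|^{-1}\partial_{x_j}p$ that does not vanish at $\rho$.
* **Optimality.** In these works, optimality refers to a particular example from [BCCJ].

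### 1.3. New results

Throughout, $s\ge1$ and $\sigma>1$ are real numbers.

**Theorem 1.**

(a) *If the coefficients of $P$ are in $G^\sigma$, then $(S_{s/\sigma})$ implies $(R_{s,\sigma})$.*

(b) *If the drift is subunit, then $(R_{s,\sigma})$ implies $(S_{s/\sigma})$.*

(c) *For arbitrary drift, $(R_{s,\sigma})$ implies $(S_{(s-1/2)/\sigma})$.*

Thus for $G^\sigma$ coefficients and subunit drift,
$$(R_{s,\sigma})\iff(S_{s/\sigma}).$$
Parts (b) and (c) need only smooth coefficients.

**Theorem 2.** *Let $P$ be of the form (1.1), with $G^\sigma$ coefficients.*

(a) *If $X_0$ is subunit, then $(R_{s,\sigma})$ holds if and only if $\sigma\ge s\,\nu(\rho)$.*

(b) *For arbitrary $X_0$, $(R_{s,\sigma})$ holds if $\sigma\ge s\,r(\rho)$ and fails if $\sigma<(s-\frac12)\,r(\rho)$.*

(c) *If $X_0$ is subunit and the coefficients are in $G^s$, there is a single $u\in G^s(U;P)$ such that*
$$WF_{\sigma}(u)=\{\rho:\ s\,\nu(\rho)>\sigma\}\qquad\text{for all }\sigma\ge s,\ \sigma>1 .$$

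**Corollary 3.** *Let $\sigma\ge s$, and let $P=L+Y+a_0$ have $G^\sigma$ coefficients and subunit drift. Let $d_A$ be the subunit (control) distance of $A$. Then $G^s(U;P)\subset G^\sigma(U)$ if and only if $d_A(x,y)\le C|x-y|^{s/\sigma}$ locally in $U$.*

**Proposition 4.** *Let $P=\partial_x-x^{2\ell}\partial_y^2$ with $\ell\ge1$, and let $\rho=((0,0),(0,1))$, so that $r=r(\rho)=2\ell+1$. Then $(R_{s,\sigma})$ holds with $\sigma=(s-\frac12)r+\frac12$.*

Letting $\ell\to\infty$ shows that $s-\frac12$ cannot be replaced by a larger constant in Theorems 1(c) and 2(b). In particular, the subunit hypothesis cannot be dropped from Theorem 1(b). For non-subunit drift we do not determine the optimal order of each individual operator, but both constants in Theorem 2(b) are best possible.

**Comparison with [CD2].** The basic estimate (3.1) of [CD2] implies condition (ii) of Lemma 2.3 below with $\varepsilon=1/\tau(\rho)$. So Theorem 1(a) contains the main theorem of [CD2]. The results above improve that theorem in four ways.

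1. The exponent can be strictly smaller. For $D_x^2+x^{2\ell}D_y^2$ at $((0,0),(0,1))$ one has $\tau=2\ell$ and $\nu=\ell+1$. The order $2\ell s$ becomes $(\ell+1)s$.
2. For subunit drift, the exponent is optimal for every operator at every point.
3. The drift may produce the subellipticity. For heat and Kolmogorov operators, $\tau=\infty$ on the characteristic set while $r$ is finite.
4. The coefficients need only lie in the target class $G^\sigma$. This too is optimal (Remark 3.3).

**Methods.** Theorem 1(a) uses an exponential weight in phase space, an idea that appears in other forms in [ABC, Ch, CD1]. The converse combines Baire's theorem with the classical construction of smooth vectors by averaging a group or semigroup.

## 2. Preliminaries

Both properties depend only on $P|_U$. Multiply $A,b,a_0$ by a cutoff in $G_0^\sigma(\Omega)$ with values in $[0,1]$, equal to 1 near $\overline U$. We may thus assume that the coefficients are defined on $\mathbb R^n$ and compactly supported. A subunit drift remains subunit.

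We use the standard description of $WF_\sigma$ for $\sigma>1$ (see [Ro]). One has $\rho\notin WF_\sigma(u)$ if and only if
$$|\widehat{\chi u}(\xi)|\le Ce^{-c|\xi|^{1/\sigma}}\quad\text{in a conic neighbourhood of }\xi_0\tag{2.1}$$
for some $\chi\in G_0^\sigma$ equal to 1 near $x_0$. The same then holds for every such $\chi$ with sufficiently small support.

If $u\in L^2_{\rm loc}$, then $\widehat{\chi u}$ is bounded and Lipschitz. Hence $|\widehat{\chi u}(\xi)|^{1+n/2}$ is at most a constant times the $L^2$ norm of $\widehat{\chi u}$ on the unit ball about $\xi$. It therefore suffices to prove the bound in (2.1) for that norm.

For $v$ in the Schwartz space $\mathcal S$ put
$$\|v\|_Q^2=(Lv,v)+\|v\|^2,\qquad \|v\|_P=\|Pv\|+\|v\|.$$
Since $Y$ is real,
$$\|v\|_Q^2\le\operatorname{Re}(Pv,v)+C\|v\|^2\le C\|v\|_P\|v\|.\tag{2.2}$$
Let $L_F$ be the Friedrichs extension of $L$. Its form domain $\mathcal V\subset L^2$ is the completion of $C_0^\infty$ for $\|\cdot\|_Q$.

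We write $D=-i\partial$, $S^k=S^k_{1,0}$, and $\{p,m\}=\partial_\xi p\cdot\partial_xm-\partial_xp\cdot\partial_\xi m$.

**Lemma 2.1.** *Let $m$ range over a bounded subset of $S^0$. Put $M=m(x,D)$ and $q=\{p,m\}$. Then, uniformly in $m$ and $v\in\mathcal S$,*
$$\|q(x,D)v\|+\|[P,M]v\|+\|[P,M]^*v\|\le C\|v\|_Q,\qquad \|Mv\|_P\le C\|v\|_P .$$

*Proof.* We may assume that $m$ is real. A non-negative function $f$ on $\mathbb R^n$ satisfies $|\nabla f|^2\le2\|\nabla^2f\|_\infty f$. Hence $|\partial_xp|^2\le C|\xi|^2p$ and $|\partial_\xi p|^2\le Cp$. It follows that $q^2\le C_1p$.

The Fefferman–Phong inequality [FP1], [H2, §18.6] states that the Weyl quantization $a^w$ of a non-negative $a\in S^2$ is bounded below, uniformly on bounded sets of symbols. The Weyl symbol of $C_1L-(q^w)^2$ equals $C_1p-q^2$ modulo a bounded subset of $S^0$. Thus $\|q^wv\|\le C\|v\|_Q$.

The operators $q(x,D)$, $i[P,M]$ and $(i[P,M])^*$ differ from $q^w$ by uniformly bounded operators. This proves the first estimate. The second follows from it and (2.2). ∎

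**Lemma 2.2.** *Let $\omega$ be open and $\chi\in C_0^\infty(\omega)$. If $u,Pu\in L^2(\omega)$, then*
$$\|[P,\chi]u\|\le C\big(\|u\|_{L^2(\omega)}+\|Pu\|_{L^2(\omega)}\big),$$
*and $\chi u$ is a limit of $C_0^\infty$ functions for $\|\cdot\|_P$.*

*Proof.* Let $\mathcal N$ be the sum of the two norms on the right, and extend $u$ by zero. Take any $\tilde\chi\in C_0^\infty(\omega)$. Let $J_\eta$ be a standard mollifier. The symbols of $M=J_\eta\tilde\chi$ are bounded in $S^0$. From $PMu=MPu+[P,M]u$, (2.2) and Lemma 2.1,
$$\|Mu\|_Q^2\le C\mathcal N^2+|(u,[P,M]^*Mu)|\le C\mathcal N^2+C\mathcal N\|Mu\|_Q .$$
By weak compactness, $\tilde\chi u\in\mathcal V$ and $\|\tilde\chi u\|_Q\le C\mathcal N$.

The commutator bound of Lemma 2.1 extends to $\mathcal V$ by density. If $\tilde\chi=1$ near $\operatorname{supp}\chi$, then $[P,\chi]u=[P,\chi]\tilde\chi u$, and the first claim follows.

Since $\chi u\in\mathcal V$, the functions $PJ_\eta\chi u=J_\eta P\chi u+[P,J_\eta]\chi u$ are bounded in $L^2$. So $(\chi u,P\chi u)$ lies in the weak closure of the graph of $P|_{C_0^\infty}$. This graph is a linear subspace, so its weak and strong closures agree. ∎

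For small $h,\delta>0$ put
$$e_\delta(v)=\|\mathbf 1_{\{|x-x_0|\ge\delta\}}v\|+\|\mathbf 1_{\{|hD-\xi_0|\ge\delta\}}v\|.$$
A *$\delta$-pair* consists of smooth functions $\chi(x),\beta(\xi)$ with values in $[0,1]$. They equal 1 on the balls of radius $\delta$ about $x_0$ and $\xi_0$ respectively, and are supported in the balls of radius $2\delta$. For such a pair,
$$\|v-\beta(hD)\chi v\|\le e_\delta(v),\qquad\|v-\chi\beta(hD)v\|\le e_\delta(v).\tag{2.3}$$

**Lemma 2.3.** *For $\varepsilon>0$ the following are equivalent.*

(i) *$(S_\varepsilon)$ holds at $\rho$.*

(ii) *For some $B$ of order $0$, elliptic at $\rho$, and some neighbourhood $U'$ of $x_0$, one has $\|Bv\|_{H^\varepsilon}^2\le C\|v\|_P\|v\|$ on $C_0^\infty(U')$.*

(iii) *There are $\delta,h_0,C>0$ such that*
$$\|v\|\le C\big(h^{2\varepsilon}\|Pv\|+e_\delta(v)\big),\qquad v\in\mathcal S,\quad 0<h\le h_0.\tag{2.4}$$

Note that (2.4) remains true when $\delta$ is decreased.

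*Proof.* (i)⇒(ii). Use $\|Bv\|_{H^\varepsilon}^2\le\|Bv\|_{H^{2\varepsilon}}\|Bv\|$.

(ii)⇒(iii). Take a $\delta$-pair with $\delta$ small. The symbols of $h^{-\varepsilon}\beta(hD)\chi$ are bounded in $S^\varepsilon$. They are uniformly of order $-\infty$ outside a small closed cone on which $B$ is elliptic. A microlocal parametrix of $B$ therefore gives
$$h^{-\varepsilon}\|\beta(hD)\chi w\|\le C(\|Bw\|_{H^\varepsilon}+\|w\|).$$
Take $w=\tilde\chi v$, where $\tilde\chi\in C_0^\infty(U')$ equals 1 on $\operatorname{supp}\chi$. By (ii), Lemma 2.1 and (2.3),
$$\|v\|\le Ch^\varepsilon\|v\|_P^{1/2}\|v\|^{1/2}+e_\delta(v).$$
Young's inequality gives (2.4) for small $h$.

(iii)⇒(i). Assume $\delta<1/2$ and take a $(\delta/4)$-pair. Put $h_j=h_0(1+\delta/8)^{-j}$ and $v_j=\beta(h_jD)\chi v$. The finite sums $\sum\pm\beta(h_j\xi)$ are bounded in $S^0$. Applying Lemma 2.1 and averaging over the signs gives
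$$\sum_j\|Pv_j\|^2\le C\|v\|_P^2 .$$
For $h=h_j$ we have $e_\delta(v_j)=O(h_j^\infty)\|v\|$, by the rapid decay of the kernel of $\beta(h_jD)$. Thus (2.4) yields
$$\sum_jh_j^{-4\varepsilon}\|v_j\|^2\le C\|v\|_P^2 .$$
For large $\xi$ with $|\xi/|\xi|-\xi_0|<\delta/8$, we have $\sum_j h_j^{-4\varepsilon}\beta(h_j\xi)^2\ge c|\xi|^{4\varepsilon}$. So the estimate in $(S_\varepsilon)$ holds for all $v\in\mathcal S$, with $B=m(D)\chi$ and $m$ a conic cutoff at $\xi_0$. ∎

**Remark 2.4.** Suppose that $Y$ is subunit. Then $\|Yv\|\le C\|v\|_Q$. By (2.2), applied to $P$ and to $L$, the norms $\|\cdot\|_P$ and $\|\cdot\|_L$ are equivalent. Hence $(S_\varepsilon)$ holds for $P$ if and only if it holds for $L$.

In this case $(S_\varepsilon)$ is also equivalent to the energy estimate
$$\|Bv\|_{H^\varepsilon}\le C\|v\|_Q\tag{2.5}$$
for some $B$ elliptic at $\rho$. Indeed, (2.5) implies (ii). Conversely, the operator $B=m(D)\chi$ constructed above is bounded on $L^2$, and by Lemma 2.2 it is bounded from the domain of $L_F$ to $H^{2\varepsilon}$. By interpolation it is bounded from $\mathcal V$ to $H^\varepsilon$.

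## 3. Proof of Theorem 1(a)

Put $\varepsilon=s/\sigma$. We assume (2.4), with $\delta<1/2$ so small that $\omega=\{|x-x_0|<\delta\}\Subset U$. Choose functions with values in $[0,1]$ as follows:

* $\phi\in G_0^\sigma(\omega)$, equal to 1 near $x_0$;
* $\chi\in G_0^\sigma(\omega)$, equal to 1 near $\operatorname{supp}\phi$;
* $\psi\in C_0^\infty(\{|\xi-\xi_0|<\delta\})$, equal to 1 near $\xi_0$.

For a small constant $\gamma>0$, set
$$k=\gamma h^{-1/\sigma},\qquad \Phi=e^{k(\phi(x)-1)},\qquad\Psi=e^{k(\psi(hD)-1)},\qquad W=\Psi\Phi .$$
The operators $\Phi$ and $\Psi$ are contractions of $L^2$ and bijections of $\mathcal S$. We take $h\le1$ small enough that $k\ge1$. Until $\gamma$ is fixed, constants are independent of both $h$ and $\gamma$.

**Lemma 3.1.** *Let $T=a(x)D^\alpha$ with $a\in G_0^\sigma$ and $|\alpha|\le2$. If $\gamma$ is small enough, then in operator norm on $L^2$,*
$$\|\Psi T\Psi^{-1}-T\|\le Ckh^{1-|\alpha|},$$
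$$\Big\|\Psi T\Psi^{-1}-T-kh\sum_l(D_la)\,(\partial_l\psi)(hD)D^\alpha\Big\|\le Ck^2h^{2-|\alpha|}.$$

*Proof.* Put $\Theta(\xi,\zeta)=k\big(\psi(h\xi+h\zeta)-\psi(h\xi)\big)$. Then
$$\widehat{\Psi T\Psi^{-1}v}(\eta)=(2\pi)^{-n}\int\hat a(\eta-\xi)\,e^{\Theta(\xi,\eta-\xi)}\,\xi^\alpha\hat v(\xi)\,d\xi .$$
We have
$$|\Theta|\le Ck\min(1,h|\zeta|)\le Ck(h|\zeta|)^{1/\sigma}=C\gamma|\zeta|^{1/\sigma}.$$
Taylor's formula and $k\ge1$ give
$$|e^\Theta-1|\le Ckh|\zeta|e^{C\gamma|\zeta|^{1/\sigma}},$$
$$|e^\Theta-1-kh\,\zeta\cdot\nabla\psi(h\xi)|\le Ck^2h^2|\zeta|^2e^{C\gamma|\zeta|^{1/\sigma}}.$$

Both left sides vanish unless $h\xi$ or $h\xi+h\zeta$ lies in $\operatorname{supp}\psi$. In that case $|\xi|\le h^{-1}(2+|\zeta|)$. Moreover $|\hat a(\zeta)|\le Ce^{-c|\zeta|^{1/\sigma}}$, because $a\in G_0^\sigma$.

For small $\gamma$, the Fourier kernels of the two remainders are therefore bounded by $kh^{1-|\alpha|}F(\eta-\xi)$ and $k^2h^{2-|\alpha|}F(\eta-\xi)$, with a fixed $F\in L^1$. Young's convolution inequality finishes the proof. ∎

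**Proposition 3.2.** *For a suitable $\gamma>0$ there is $C_0$ such that, for all small $h$ and all $f\in\mathcal S$,*
$$\|Wf\|\le C_0h^{2\varepsilon}\|WPf\|+C_0e^{-k}\|f\|.\tag{3.1}$$

*Proof.* Direct computation gives
$$\Phi P\Phi^{-1}=P+2k\langle A\nabla\phi,\nabla\rangle-k(L\phi+Y\phi)-k^2\langle A\nabla\phi,\nabla\phi\rangle .$$
Conjugate this by $\Psi$. Apply the second estimate of Lemma 3.1 to the second order terms, and the first estimate to all the other terms. The result is
$$WPW^{-1}=P+ik\,q_h(x,D)+R_h,$$
where $q_h=\{p,\phi(x)+\psi(h\xi)\}$ and $\|R_h\|\le Ck^2$.

The symbols $\phi(x)+\psi(h\xi)$ are bounded in $S^0$. For $v=Wf$, Lemma 2.1 and (2.2) give
$$\|Pv\|\le\|WPf\|+Ck\|v\|_P^{1/2}\|v\|^{1/2}+Ck^2\|v\|.$$
Hence
$$\|Pv\|\le2\|WPf\|+Ck^2\|v\|.\tag{3.2}$$

Next we bound $e_\delta(v)$. The symbol of $\Psi$ equals $e^{-k}$ where $|h\xi-\xi_0|\ge\delta$. So the second term of $e_\delta(v)$ is at most $e^{-k}\|f\|$. The first term is at most $\|(1-\chi)v\|$, and
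$$(1-\chi)v=\Psi(1-\chi)\Phi f+(\Psi\chi\Psi^{-1}-\chi)v .$$
Since $\Phi=e^{-k}$ on $\operatorname{supp}(1-\chi)$, Lemma 3.1 gives
$$e_\delta(v)\le2e^{-k}\|f\|+Ckh\|v\|.\tag{3.3}$$

Insert (3.2) and (3.3) in (2.4):
$$\|v\|\le Ch^{2\varepsilon}\|WPf\|+Ce^{-k}\|f\|+C(k^2h^{2\varepsilon}+kh)\|v\|.$$
Since $\varepsilon\ge1/\sigma$ and $\sigma>1$, we have $k^2h^{2\varepsilon}+kh\le\gamma^2+\gamma$. The last term is absorbed when $\gamma$ is small. ∎

Fix this $\gamma$, and let $u\in G^s(U;P)$. Put $u_j=P^ju$ and $n_j=\|u_j\|_{L^2(\omega)}$, so that $n_j\le K^{j+1}(2j)!^s$ for some $K$. Put $\theta=C_0h^{2\varepsilon}$, which is at most 1 for small $h$.

By Lemma 2.2, (3.1) applies to $f=\chi u_j$. We have $Pf=\chi u_{j+1}+[P,\chi]u_j$, and $\Phi=e^{-k}$ on the support of the commutator term. Using the bound in Lemma 2.2,
$$\|W\chi u_j\|\le\theta\|W\chi u_{j+1}\|+Ce^{-k}(n_j+\theta n_{j+1}),$$
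with $C$ independent of $j$ and $h$. Iterating $N$ times gives
$$\|W\chi u\|\le\theta^Nn_N+Ce^{-k}\sum_{j=0}^N\theta^jn_j .$$

Choose $N=\lfloor\gamma'h^{-1/\sigma}\rfloor$, where $\gamma'>0$ satisfies $C_0K(2\gamma')^{2s}\le e^{-1}$. Since $\varepsilon=s/\sigma$, for $j\le N$ we have
$$\theta^jn_j\le K\big(\theta K(2N)^{2s}\big)^j\le Ke^{-j}.$$
Therefore $\|W\chi u\|\le C\exp(-ch^{-1/\sigma})$.

Finally, take $\chi_0\in G_0^\sigma$ equal to 1 near $x_0$ and supported where $\phi=1$. This cutoff does not depend on $\gamma$, so we may assume that $\gamma$ was chosen small enough for Lemma 3.1 to apply to it. Then
$$\|\Psi\chi_0u\|=\|(\Psi\chi_0\Psi^{-1})W\chi u\|\le C\exp(-ch^{-1/\sigma}).$$
Let $\xi$ be large, with direction close to $\xi_0$, and take $h=1/|\xi|$. The symbol of $\Psi$ equals 1 on the unit ball about $\xi$. This proves (2.1) for $\chi_0u$, so $\rho\notin WF_\sigma(u)$. ∎

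**Remark 3.3.** The hypothesis on the coefficients cannot be weakened to $G^{\sigma'}$ for any $\sigma'>\sigma$. Let $L$ have analytic coefficients and satisfy $(S_{s/\sigma})$. Take a positive $f\in G^{\sigma'}$ with $\rho\in WF_\sigma(f)$. The operator $P=fLf^{-1}$ has the same matrix $A$, a subunit drift and $G^{\sigma'}$ coefficients. It satisfies $(S_{s/\sigma})$ by Remark 2.4. But $Pf=0$, so $(R_{s,\sigma})$ fails.

## 4. Proof of Theorem 1(b) and (c)

Put $s'=s$ if the drift is subunit, and $s'=s-\frac12$ otherwise. Let $E\subset G^s(U;P)$ be the Banach space with norm
$$\|u\|_E=\sup_{j\ge0}\frac{\|P^ju\|_{L^2(U)}}{(2\cdot4^s)^j(2j)!^s}.$$
The main step is a quantitative approximation by elements of $E$.

**Lemma 4.1.** *For every $v\in\mathcal S$ and every integer $N\ge1$ there is $v_N\in L^2(\mathbb R^n)$ such that*
$$\|v_N\|_E\le C\,4^{sN}\|v\|_P,\qquad\|v-v_N\|\le\tfrac12\|v\|+CN^{-2s'}\|v\|_P .$$
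*The constant $C$ is independent of $v$ and $N$.*

*Proof for subunit drift.* On $\mathcal V\times L^2$, the operator $(w_0,w_1)\mapsto(w_1,-(L_F+1)w_0)$ is skew-adjoint. The operator $(w_0,w_1)\mapsto(0,-(Y+a_0-1)w_0)$ is bounded, because $Y$ is subunit. Their sum therefore generates a strongly continuous group. So the problem
$$w''+Pw=0,\qquad w(0)=v,\qquad w'(0)=0$$
has a solution on $\mathbb R$ with $\|w(t)\|+\|w'(t)\|\le Ce^{C|t|}\|v\|_Q$.

Fix $f\in\mathcal S(\mathbb R)$ with $\int f=1$ and $\operatorname{supp}\hat f\subset[-1,1]$. Put
$$\mu=N^s,\qquad g(t)=\mu f(\mu t)e^{-t^2},\qquad v_N=\int g(t)w(t)\,dt .$$
The map $t\mapsto e^{-t^2}w(t)\in L^2$ is Lipschitz with constant $C\|v\|_Q$. Hence, by (2.2),
$$\|v-v_N\|\le C\mu^{-1}\|v\|_Q\le\tfrac12\|v\|+C\mu^{-2}\|v\|_P .$$

Integration by parts gives $P^jv_N=(-1)^j\int g^{(2j)}w\,dt$ in the sense of distributions. We use three bounds:

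* $\|f^{(l)}\|_{L^1}\le\|f\|_{L^1}$, by Bernstein's inequality;
* $|\partial_t^le^{-t^2}|\le e^3\,l!\,e^{-t^2/2}$, by Cauchy's estimate on a circle of radius 1;
* $\mu^l=(N^l)^s\le e^{sN}l!^s$.

By Leibniz' rule,
$$\|P^jv_N\|\le C\sum_{l=0}^{2j}\binom{2j}{l}\mu^l(2j-l)!\,\|v\|_Q\le Ce^{sN}4^j(2j)!^s\|v\|_P .$$
This gives the bound on $\|v_N\|_E$.

*Proof for arbitrary drift.* By (2.2), $P+\lambda$ is accretive on $C_0^\infty$ for large $\lambda$. Its range is dense. Indeed, if $u\in L^2$ and $(P^*+\lambda)u=0$, then $u$ has compact support. The formal adjoint $P^*$ has the same form as $P$, so Lemma 2.2 and (2.2) for $P^*$ give $u=0$.

By the Lumer–Phillips theorem, the closure of $-P$ generates a semigroup $S(t)$ with $\|S(t)\|\le e^{Ct}$.

Let $g$ be the infinite convolution of the uniform probability densities on the intervals $[0,(N+j)^{-2s}]$, $j\ge1$; see [H2, Theorem 1.3.5]. It is a smooth probability density supported in $[0,N^{1-2s}]$. Differentiating each of the first $j$ factors once gives
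$$\|g^{(j)}\|_{L^1}\le2^j\Big(\frac{(N+j)!}{N!}\Big)^{2s}\le2^j(2^{N+j}j!)^{2s}\le4^{sN}(2\cdot4^s)^j(2j)!^s .$$

Put $v_N=\int g(t)S(t)v\,dt$. Then $P^jv_N=\int g^{(j)}(t)S(t)v\,dt$, so $\|v_N\|_E\le C4^{sN}\|v\|$. For $0\le t\le1$ we have $\|S(t)v-v\|\le Ct\|Pv\|$. Hence $\|v-v_N\|\le CN^{1-2s}\|Pv\|$. ∎

By Baire's theorem, the next proposition contains Theorem 1(b) and (c).

**Proposition 4.2.** *If $\{u\in E:\rho\notin WF_\sigma(u)\}$ is not meagre in $E$, then $(S_{s'/\sigma})$ holds at $\rho$.*

*Proof.* Choose $\chi_i\in G_0^\sigma(U)$ with values in $[0,1]$, equal to 1 near $x_0$, and with supports shrinking to $x_0$. By (2.1), the set in question is covered by the countably many sets
$$E_{i,l}=\Big\{u\in E:\ |\widehat{\chi_iu}(\xi)|\le l\,e^{-|\xi|^{1/\sigma}/l}\ \text{ whenever }\big|\xi/|\xi|-\xi_0\big|<1/l\Big\}.$$
These sets are closed, convex and symmetric. One of them has an interior point, so it contains a ball about $0$.

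Put $\chi=\chi_i$ for that set. Let $\beta$ be a cutoff with values in $[0,1]$, equal to 1 near $\xi_0$, and with sufficiently small support. Then
$$\|\beta(hD)\chi u\|\le C\exp(-ch^{-1/\sigma})\|u\|_E,\qquad u\in E .$$
For small $\delta$ we also have $\|v-\beta(hD)\chi v\|\le e_\delta(v)$. With $v_N$ from Lemma 4.1,
$$\begin{aligned}\|v\|&\le e_\delta(v)+\|\beta(hD)\chi v_N\|+\|v-v_N\|\\&\le e_\delta(v)+\tfrac12\|v\|+C\big(4^{sN}\exp(-ch^{-1/\sigma})+N^{-2s'}\big)\|v\|_P .\end{aligned}$$

Take $N=\lceil\gamma h^{-1/\sigma}\rceil$, where $0<\gamma s\log4<c$. The coefficient of $\|v\|_P$ is then $O(h^{2s'/\sigma})$. For small $h$ we obtain (2.4) with $\varepsilon=s'/\sigma$. ∎

## 5. Hörmander operators

**Proposition 5.1.** *For an operator (1.1) with smooth coefficients, $(S_\varepsilon)$ holds at $\rho$ if and only if $\varepsilon\le1/r(\rho)$.*

Sufficiency is due to Rothschild and Stein [RS] in the local setting, and to Bolley, Camus and Nourrigat [BCN] microlocally when there is no drift. We prove the exact statement we need. The sufficiency proof uses commutators of flows, as in [H1].

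In this section we extend $P$ by cutting off the $X_j$ and $a_0$, so that it keeps the form (1.1). We use two published results.

**Maximal estimate** ([RS, §18]; see also [BZ]). If smooth real fields $Z_0,\dots,Z_q$ satisfy Hörmander's bracket condition, then
$$\|Z_0w\|\le C\Big(\big\|\big(Z_0-\textstyle\sum_{j\ge1}Z_j^2\big)w\big\|+\|w\|\Big)$$
for smooth $w$ supported in a fixed compact set.

**Privileged coordinates** ([Be, §§4–5]). Let a finite family $\mathcal Z$ of smooth real fields satisfy the bracket condition at a point. Let $V_l$ be the span at that point of the brackets of length at most $l$. There are coordinates $y_i$ centred at the point, and integers $\kappa_i\ge1$, with two properties:

* $V_l$ is spanned by the $\partial_{y_i}$ with $\kappa_i\le l$.
* For $Z\in\mathcal Z$, the field $tZ$, written in the variables $y_i'=t^{-\kappa_i}y_i$, has coefficients bounded in $C^\infty_{\rm loc}$ as $t\to0$.

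### 5.1. Sufficiency

Let $r=r(\rho)<\infty$. Let $X_I$ be a bracket of weight $r$ with $a=\langle X_I(x_0),\xi_0\rangle\ne0$. We prove (2.4) with $\varepsilon=1/r$.

*Step 1: the drift.* Add a variable $z\in\mathbb R$. The fields $\partial_z$ and $z^r\partial_{x_i}$, $1\le i\le n$, satisfy the bracket condition on $\mathbb R^{n+1}$. So the maximal estimate applies to
$$X_0-\sum_{j\geq1} X_j^2-\partial_z^2-z^{2r}\Delta_x .$$
Apply it to $w(x)g(z/\mu)$, with a fixed nonzero $g\in C_0^\infty(\mathbb R)$. For $w$ supported in a fixed compact set and $0<\mu\le1$, we obtain
$$\|X_0w\|\le C\big(\|Pw\|+\mu^{-2}\|w\|+\mu^{2r}\|w\|_{H^2}\big).\tag{5.1}$$

*Step 2: flows.* Let $T_{j}(t)$ be the pull-back by $\exp(tX_j)$ for $j\ge1$, and let $T_0(t)$ be the pull-back by $\exp(t^2X_0)$. Let $T_I(t)$ be the iterated group commutator corresponding to $X_I$.

The group commutator of two formal series $1+t^iZ+\cdots$ and $1+t^lZ'+\cdots$ is $1+t^{i+l}[Z,Z']+\cdots$. Hence $T_I(t)w=w\circ F_t$, where
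$$F_t(x)=x+t^rX_I(x)+O(t^{r+1})$$
uniformly in $C^1$.

For small $t$, the maps $x\mapsto x+\theta(F_t(x)-x)$, $0\le\theta\le1$, are diffeomorphisms with Jacobian close to 1. Taylor's formula gives
$$\|T_I(t)w-w-t^rX_Iw\|\le C\big(t^{r+1}\|w\|_{H^1}+t^{2r}\|w\|_{H^2}\big).$$
On the other hand, $T_I(t)$ is a product of a fixed number of the uniformly bounded operators $T_j(t)^{\pm1}$. Telescoping gives
$$\|T_I(t)w-w\|\le C(t\|w\|_Q+t^2\|X_0w\|).$$
Therefore
$$t^r\|X_Iw\|\le C\big(t\|w\|_Q+t^2\|X_0w\|+t^{r+1}\|w\|_{H^1}+t^{2r}\|w\|_{H^2}\big).\tag{5.2}$$

*Step 3: localization.* Take a $\delta$-pair and put $w=\chi\beta(hD)v$. Then
$$\|hX_Iw-iaw\|\le(C\delta+C_\delta h)\|v\|.$$
Fix $\delta$ small. By (2.3), for small $h$,
$$\|v\|\le C\big(h\|X_Iw\|+e_\delta(v)\big).\tag{5.3}$$
We also have $\|w\|_{H^l}\le Ch^{-l}\|v\|$ for $l=0,1,2$, and $\|w\|_P\le C\|v\|_P$ by Lemma 2.1.

Use (5.1) with $\mu=h^{1/(r+1)}$, and (5.2) with $t^r=\eta h$, where $0<\eta<1$. After division by $\eta$,
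$$h\|X_Iw\|\le C_\eta\Big(h^{\frac1r}\|v\|_P^{1/2}\|v\|^{1/2}+h^{\frac2r}\|v\|_P+h^{\frac2r-\frac2{r+1}}\|v\|\Big)+C(t+\eta)\|v\|,$$
where the last constant $C$ is independent of $\eta$. Insert this in (5.3). Fix $\eta$ small, apply Young's inequality, and then take $h$ small. This gives (2.4) with $\varepsilon=1/r$.

### 5.2. Necessity

Suppose that (2.4) holds for some $\varepsilon>1/r(\rho)$. Choose a finite integer $R\le r(\rho)$ with $R\varepsilon>1$. On $\mathbb R^n_x\times\mathbb R_z$ consider the family
$$\mathcal Z=\{X_1,\dots,X_m,\ \partial_z,\ zX_0,\ z^{R-1}\partial_{x_1},\dots,z^{R-1}\partial_{x_n}\}.$$
At $(x_0,0)$, the space $V_R$ is the whole tangent space. In privileged coordinates at this point we thus have $\kappa_i\le R$ for all $i$.

Give the $\partial_{x_i}$ weight $R$. By induction on $l$, every bracket of length $l$ in $\mathcal Z$, other than $\partial_z$ itself, is a linear combination of fields $z^jZ$, where $Z$ is a bracket of weight $l+j$ in $X_0,\dots,X_m,\partial_{x_1},\dots,\partial_{x_n}$.

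At $z=0$ only the terms with $j=0$ survive. If $l<R$, these involve no $\partial_{x_i}$ and have weight less than $r(\rho)$. Hence the covector $(\xi_0,0)$ annihilates $V_{R-1}$, with the convention $V_0=0$. It follows that
$$(\xi_0,0)=d\varphi(x_0,0),$$
where $\varphi$ is a real linear combination of the $y_i$ with $\kappa_i=R$.

Fix a nonzero $g\in C_0^\infty(\mathbb R^{n+1})$ and a number $\Lambda\ge1$. Put
$$h=t^R/\Lambda,\qquad v_t=e^{i\varphi(y)/h}g(y')=e^{i\Lambda\varphi(y')}g(y').$$
The support of $v_t$ shrinks to $(x_0,0)$ as $t\to0$.

In the variables $y'$, the fields $tX_j$ $(j\ge1)$ have coefficients bounded in $C^\infty_{\rm loc}$. So does $t^2X_0=[t\partial_z,tzX_0]$. So does $t^R\partial_{x_i}$, which is a constant multiple of $(\operatorname{ad}t\partial_z)^{R-1}(tz^{R-1}\partial_{x_i})$. Consequently, in $L^2(\mathbb R^{n+1})$ and as $t\to0$,
$$\|Pv_t\|\le C_\Lambda t^{-2}\|v_t\|,\qquad\|(hD_x-\xi_0)v_t\|\le\big(o(1)+C\Lambda^{-1}\big)\|v_t\|,$$
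with $C$ independent of $\Lambda$.

Apply (2.4) to $v_t(\cdot,z)$ and take the $L^2$ norm in $z$. The spatial part of $e_\delta$ vanishes for small $t$. The frequency part is at most $\delta^{-1}\|(hD_x-\xi_0)v_t\|$. We obtain
$$1\le C_\Lambda t^{2R\varepsilon-2}+o(1)+C\Lambda^{-1}.$$
Letting $t\to0$ and then $\Lambda\to\infty$ gives a contradiction. This proves Proposition 5.1. ∎

### 5.3. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Part (b) follows from Proposition 5.1 and Theorem 1(a), (c).

Suppose that $X_0$ is subunit. By Remark 2.4, $P$ and $P-X_0$ satisfy the same conditions $(S_\varepsilon)$. By Proposition 5.1 for $P-X_0$, these are exactly the conditions with $\varepsilon\le1/\nu(\rho)$. Part (a) now follows from Theorem 1(a), (b).

For (c), put $\Sigma_\sigma=\{\rho:s\nu(\rho)>\sigma\}$. By (a), every $u\in E$ satisfies $WF_\sigma(u)\subset\Sigma_\sigma$ when $\sigma\ge s$.

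For each rational $\sigma>1$ choose a countable dense subset of $\Sigma_\sigma$. The condition $(S_{s/\sigma})$ fails at each chosen point. The space $E$ depends on neither $\sigma$ nor $\rho$. By Proposition 4.2 and Baire's theorem, there is one $u\in E$ such that every chosen point lies in the corresponding $WF_\sigma(u)$. Wave front sets are closed, so $\Sigma_\sigma\subset WF_\sigma(u)$ for rational $\sigma$.

If $\sigma$ is real and $\rho\in\Sigma_\sigma$, choose a rational $\sigma'$ with $\sigma<\sigma'<s\nu(\rho)$. Then $\rho\in WF_{\sigma'}(u)\subset WF_\sigma(u)$. ∎

*Proof of Corollary 3.* Put $\varepsilon=s/\sigma\le1$. By Theorem 1 and Remark 2.4, the inclusion holds if and only if (2.5) holds at every $\rho$ over $U$. By compactness of the unit sphere, this means that each point of $U$ has a neighbourhood on which $\|v\|_{H^\varepsilon}\le C\|v\|_Q$ for all test functions $v$. The theorem of Fefferman and Phong [FP2] states that this estimate holds locally if and only if $d_A(x,y)\le C|x-y|^\varepsilon$ locally. ∎

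## 6. Proof of Proposition 4

Here $X_0=\partial_x$ and $X_1=x^\ell\partial_y$. Let $u\in G^s(U;P)$. The functions $u_j=P^ju$ are Gevrey vectors too, so they are smooth by Theorem 2(b).

Choose $\delta>0$ with $K=[-4\delta,4\delta]^2\subset U$. For large $\lambda$ put
$$N=\lceil\lambda^{1/\sigma}\rceil,\qquad T=\gamma N^{1-2s}.$$
Since $(2j)!\le4^jj!^2$, we can fix $\gamma\in(0,\delta)$ so that
$$\frac{T^j}{j!}\|u_j\|_{L^2(K)}\le Ce^{-j},\qquad0\le j\le N.\tag{6.1}$$
All constants below are independent of $\lambda$.

For $0\le t\le T$ and $|x|,|y|\le3\delta$, define
$$F(t,x,y)=\sum_{j<N}\frac{t^j}{j!}u_j(x-t,y),\qquad G(t,x,y)=\frac{t^{N-1}}{(N-1)!}u_N(x-t,y).$$
Then $F(0)=u$ and
$$\partial_tF+(x-t)^{2\ell}\partial_y^2F=-G .$$
By (6.1), on this square $\|F(t)\|\le C$ and $\int_0^T\|G(t)\|\,dt\le Ce^{-N}$.

Let $\chi=\chi_1(x)\chi_1(y)$, where $\chi_1\in G_0^\sigma((-3\delta,3\delta))$ equals 1 on $[-2\delta,2\delta]$. Put
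$$\kappa(x,t)=\int_0^t(x-t')^{2\ell}dt',\qquad H_t=e^{\kappa(x,t)\partial_y^2}.$$
Integrating $\frac d{dt}(H_t\chi F)$ over $[0,T]$ gives $\chi u=f_1+f_2+f_3$, where
$$f_1=H_T\chi F(T),\qquad f_2=\int_0^TH_t\chi G\,dt,\qquad f_3=-\int_0^T(x-t)^{2\ell}H_t[\partial_y^2,\chi]F\,dt .$$

Let $\Pi_\lambda=\mathbf 1_{\{|D_y|\ge\lambda\}}$. Let $\chi_0(y)\in G_0^\sigma((-\delta/4,\delta/4))$ equal 1 near $0$. We claim that
$$\|\Pi_\lambda\chi_0f_i\|\le Ce^{-c\lambda^{1/\sigma}},\qquad i=1,2,3.\tag{6.2}$$

*The term $f_1$.* We have $\kappa(x,T)\ge cT^r$ uniformly in $x$. Since $(1-2s)r+2\sigma=1$, we also have $T^r\lambda^2\ge cN$. Hence $\|f_1\|\le C$ and $\|\Pi_{\lambda/2}f_1\|\le Ce^{-cN}$. The decay of $\hat\chi_0$ gives
$$\|\Pi_\lambda\chi_0(1-\Pi_{\lambda/2})\|\le Ce^{-c\lambda^{1/\sigma}}.$$
Together these prove (6.2) for $f_1$.

*The term $f_2$.* Each $H_t$ is a contraction, so $\|f_2\|\le Ce^{-N}$.

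*The term $f_3$.* Write $[\partial_y^2,\chi]F=2\partial_y(\chi_yF)-\chi_{yy}F$. The functions $\chi_y$ and $\chi_{yy}$ are supported in $2\delta\le|y|\le3\delta$.

For real $y'$ in that set and complex $y$ with $|y|\le\delta/2$, we have $\operatorname{Re}(y-y')^2\ge2\delta^2$. The heat kernel $(4\pi\kappa)^{-1/2}e^{-(y-y')^2/4\kappa}$ and its $y'$-derivative are therefore bounded there, uniformly in $\kappa>0$.

So $y\mapsto f_3(\cdot,y)\in L^2_x$ extends holomorphically to $|y|<\delta/2$, with a bound independent of $\lambda$. Cauchy's estimates give $\|\partial_y^j(\chi_0f_3)\|\le C^{j+1}j!^\sigma$ for all $j$. Optimizing in $j$ proves (6.2) for $f_3$.

Summing, $\|\Pi_\lambda\chi_0\chi u\|\le Ce^{-c\lambda^{1/\sigma}}$ for all large $\lambda$. This gives (2.1) in a cone about $(0,1)$, so $\rho\notin WF_\sigma(u)$. ∎
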